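\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Gra}{\mathbf{Gra}}
\newcommand{\OGra}{\overrightarrow{\mathbf{Gra}}}
\newcommand{\Dig}{\mathbf{Dig}}
\newcommand{\Sub}{\mathrm{Sub}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Universal categories: a direct proof]{A Direct Proof of the Characterization of Universal Categories of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ne\v{s}et\v{r}il and Ossona de Mendez showed that the orientations of a monotone class of finite graphs form an \emph{algebraic universal} category exactly when the class is somewhere dense. We give a short, self-contained proof, which uses neither model theory nor Ramsey theory.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{algebraic universal} categories are those that contain a full copy of each concrete category. (As in \cite{NO}, this is understood within the theory of finite sets.) Graphs with their homomorphisms are the standard example \cite{HN,PT}, and one may ask how sparse the graphs can be made before universality is lost.

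Ne\v{s}et\v{r}il and Ossona de Mendez answered this question for monotone classes. Write $\Gra$ and $\OGra$ for the categories of finite undirected graphs and of finite oriented graphs, and $\Delta$ for the simplicial category.

\begin{theorem}[\cite{NO}]
\label{thm:main}
Let $\mathcal K$ be a monotone subcategory of $\Gra$. The following are equivalent.
\begin{enumerate}
\item $\OGra$ embeds in a subcategory of $\OGra$ whose objects are orientations of graphs in $\mathcal K$.
\item $\Delta$ embeds in a subcategory of $\OGra$ whose objects are orientations of graphs in $\mathcal K$.
\item $\mathcal K$ is somewhere dense.
\end{enumerate}
\end{theorem}

The difficulty lies in (2)$\Rightarrow$(3). In \cite{NO} this implication is deduced from the stability of nowhere dense classes, and a more direct combinatorial proof is asked for. This note supplies one. Given an embedding $\Phi$ of $\Delta$, we find a single path in $\Phi([1])$ whose images in $\Phi([2m-1])$ form a subdivision of $K_{m,m}$, for every $m$. The path exists because otherwise we could exchange the two points of $[1]$.

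Section~\ref{sec:prel} contains the definitions and discusses earlier work. The theorem is proved in Section~\ref{sec:proof}, without appeal to any outside result. Section~\ref{sec:comments} records what else the argument gives.

\section{Preliminaries}
\label{sec:prel}

Graphs are finite and simple. A \emph{digraph} is a finite set of vertices with a binary relation, whose pairs are called arcs. It is an \emph{oriented graph} if it has no loops and no two opposite arcs. In its \emph{underlying graph}, two distinct vertices are adjacent if an arc joins them in either direction. A \emph{homomorphism} is a map of vertices that sends arcs to arcs. We write $\Dig$ for the category of digraphs and homomorphisms.

The objects of $\Delta$ are the sets $[n]=\{0,\dots,n\}$ for $n\geq0$, and its morphisms are the non-decreasing maps. These maps are precisely the homomorphisms between the digraphs $([n],\leq)$, so $\Delta$ is a full subcategory of $\Dig$.

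As usual in this subject, subcategories are full, and an \emph{embedding} is a full and faithful functor that is injective on objects. Thus an embedding $\Phi$ into a category of digraphs maps the morphisms $U\to V$ bijectively onto the set of \emph{all} homomorphisms $\Phi(U)\to\Phi(V)$.

The graph $\Sub_p(H)$ arises from a graph $H$ by replacing its edges by internally disjoint paths of length $p+1$. A class of graphs is \emph{somewhere dense} if there is a $p\geq0$ such that, for every $N$, some member of the class contains a copy of $\Sub_p(K_N)$ as a subgraph. Otherwise it is \emph{nowhere dense}; see \cite{Sparsity}. A class is \emph{monotone} if it is closed under isomorphisms and subgraphs.

The proof of (2)$\Rightarrow$(3) in \cite{NO} turns an embedding of $\Delta$ into a first-order formula with the order property. It then invokes the theorem of Adler and Adler \cite{AA}, based on work of Podewski and Ziegler \cite{PZ}, that no formula has this property on a nowhere dense class. Eleftheriadis \cite{E} extended the characterization to relational structures of arbitrary size. He also goes through stability in the finite case, using \cite{BDEP}, and he treats the infinite case with partition theorems of Erd\H{o}s and Rado. Much earlier, Babai and Pultr \cite{BP} showed that prescribing the endomorphism monoid of a graph can force a subdivision of a large complete graph; see \cite{KP} for a strengthening. In that setting the lengths of the paths cannot be bounded uniformly, since a class of bounded expansion represents all finite monoids \cite{NO,KP}.

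Three techniques used below have precedents. Lemma~\ref{lem:build} is a variant of the classical replacement construction \cite{HN,PT}. Patching homomorphisms on components in order to find a path is done, in the language of primitive positive formulas, in \cite[Section~4]{E}. Locating the intersection of two images by applying retractions is the idea behind Trnkov\'a's theorem that set functors preserve non-empty finite intersections \cite{T}. The point here is that the retractions $[n]\to[1]$ determine exactly how the copies of one path meet, so that no Ramsey argument is needed to make them disjoint.

\section{Characterization}
\label{sec:proof}

The theorem follows from two lemmas. The first gives both (3)$\Rightarrow$(1) and (1)$\Rightarrow$(2).

\begin{lemma}
\label{lem:build}
For every $p\geq0$ there is an embedding $\Psi\colon\Dig\to\OGra$ such that each $\Psi(D)$ is an orientation of $\Sub_p(H)$ for some graph $H$.
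\end{lemma}

\begin{proof}
Put $q=p+1$. To build $\Psi(D)$, take two vertices $v^-,v^+$ for each vertex $v$ of $D$, and add the following directed paths, each with its own new inner vertices:
\begin{itemize}
\item a path $L_v$ of length $2q$ from $v^-$ to $v^+$, for each vertex $v$;
\item a path $S_{uv}$ of length $q$ from $u^-$ to $v^+$, for each arc $(u,v)$.
\end{itemize}
For $p=0$ this is an oriented graph, and the general case arises from it by subdividing every arc $p$ times. For a homomorphism $f\colon D\to D'$, let $\Psi(f)$ map $L_v$ onto $L_{f(v)}$ and $S_{uv}$ onto $S_{f(u)f(v)}$. This defines a functor. It is faithful and injective on objects, as $f$ can be read off $\Psi(f)$ and $D$ off $\Psi(D)$.

Let $h\colon\Psi(D)\to\Psi(D')$ be any homomorphism. The vertices $w^-$ are sources and the vertices $w^+$ are sinks, so every directed walk in $\Psi(D')$ stays within one of the added paths. By its length, $L_v$ is therefore mapped onto some $L_w$; put $f(v)=w$. If $(u,v)$ is an arc of $D$, then $h$ maps $S_{uv}$ to a directed walk of length $q$ from $f(u)^-$ to $f(v)^+$. Hence $(f(u),f(v))$ is an arc of $D'$, and the walk is $S_{f(u)f(v)}$. So $f$ is a homomorphism and $h=\Psi(f)$.
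\end{proof}

\begin{lemma}
\label{lem:find}
Let $\Phi\colon\Delta\to\Dig$ be an embedding. There is a $p\geq0$ such that, for every $m\geq1$, the underlying graph of $\Phi([2m-1])$ contains $\Sub_p(K_{m,m})$.
\end{lemma}

\begin{proof}
We abbreviate $\Phi(f)(x)$ to $fx$. Paths are taken in the underlying graphs. Let $\alpha,\beta\colon[1]\to[1]$ be the constant maps with values $0$ and $1$, and define three sets of vertices of $\Phi([1])$:
\[
A=\{x:\alpha x=x\},\qquad B=\{x:\beta x=x\},\qquad C=\{x:\alpha x=\beta x\}.
\]
Since $\alpha\alpha=\alpha$ and $\beta\beta=\beta$, we have $\alpha x\in A$ and $\beta x\in B$ for every vertex $x$.

\smallskip
\emph{Some path from $A$ to $B$ avoids $C$.}
Suppose not, and let $X$ be the set of vertices that can be reached from $A$ by a path avoiding $C$. Then $A\subseteq X\cup C$ and $B\cap X=\emptyset$. Define
\[
h(x)=\begin{cases}
\beta x&\text{if }x\in X\cup C,\\
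\alpha x&\text{if }x\notin X.
\end{cases}
\]
The two cases overlap only on $C$, where they agree. An arc with an end in $X$ has both ends in $X\cup C$, so the two ends of any arc fall under a common case. Hence $h$ is an endomorphism of $\Phi([1])$, and by fullness $h=\Phi(f)$ for a non-decreasing $f\colon[1]\to[1]$. For every vertex $x$,
\[
h(\alpha x)=\beta\alpha x=\beta x
\qquad\text{and}\qquad
h(\beta x)=\alpha\beta x=\alpha x.
\]
By faithfulness $f\alpha=\beta$ and $f\beta=\alpha$. Thus $f(0)=1$ and $f(1)=0$, a contradiction.

Let $P$ be a shortest path from $A$ to $B$ avoiding $C$, with ends $a\in A$ and $b\in B$. Then $a$ is the only vertex of $P$ in $A$, and $b$ is the only one in $B$. Also $a\neq b$, because $A\cap B\subseteq C$. Let $p+1$ be the length of $P$.

\smallskip
\emph{The images of $P$ form $\Sub_p(K_{m,m})$.}
For $0\leq i<m\leq j<2m$, let $e_{ij}\colon[1]\to[2m-1]$ send $0$ to $i$ and $1$ to $j$. As $e_{ij}\alpha$ is the constant map with value $i$, the vertex $a_i=e_{ij}a=e_{ij}\alpha a$ depends only on $i$. Likewise $b_j=e_{ij}b=e_{ij}\beta b$ depends only on $j$.

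Let $t_r\colon[2m-1]\to[1]$ send the elements smaller than $r$ to $0$ and the others to $1$. Suppose that
\[
e_{ij}x=e_{kl}y
\]
for vertices $x,y$ of $P$, where $i,k<m\leq j,l$. We apply three of the maps $t_r$ to this equation.
\begin{itemize}
\item We have $t_me_{ij}=t_me_{kl}=\mathrm{id}$. Hence $x=y$.
\item If $i\neq k$, say $i<k$, then $t_ke_{ij}=\mathrm{id}$ and $t_ke_{kl}=\beta$. Hence $x=\beta x$, so $x=b$.
\item If $j\neq l$, say $j<l$, then $t_le_{ij}=\alpha$ and $t_le_{kl}=\mathrm{id}$. Hence $\alpha x=x$, so $x=a$.
\end{itemize}
By the first item, $e_{ij}P$ is a path of length $p+1$ from $a_i$ to $b_j$. By the three together, the $2m$ vertices $a_i,b_j$ are distinct, and no inner vertex of one of these $m^2$ paths lies on another. Their union is a copy of $\Sub_p(K_{m,m})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(3)$\Rightarrow$(1). As $\mathcal K$ is monotone and somewhere dense, there is a $p$ such that $\Sub_p(H)\in\mathcal K$ for every graph $H$. Restrict the embedding of Lemma~\ref{lem:build} to $\OGra$.

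(1)$\Rightarrow$(2). Lemma~\ref{lem:build} embeds $\Dig$, and hence $\Delta$, in $\OGra$. Compose this with the embedding given by (1).

(2)$\Rightarrow$(3). By Lemma~\ref{lem:find} there is a $p$ such that $\Sub_p(K_{m,m})\in\mathcal K$ for all $m$. For $m=N^2$ the graph $K_{m,m}$ contains $\Sub_1(K_N)$, so $\Sub_{2p+1}(K_N)\in\mathcal K$ for all $N$.
\end{proof}

\section{Comments}
\label{sec:comments}

\noindent\textbf{1.}
The bounds in Lemma~\ref{lem:find} are explicit. The path $P$ lies in $\Phi([1])$, so $p\leq|\Phi([1])|-2$. The index $2m-1$ cannot be lowered, as the inclusion of $\Delta$ in $\Dig$ shows. Moreover, fullness and faithfulness were used only for endomorphisms of $[1]$. The lemma therefore holds for every functor $\Phi\colon\Delta\to\Dig$ that maps $\mathrm{id},\alpha,\beta$ bijectively onto the endomorphisms of $\Phi([1])$.

\medskip
\noindent\textbf{2.}
The construction in the arXiv version of \cite{NO} replaces every arc by a circuit. Taken literally, it sends a single arc, which has no non-trivial endomorphism, to a circuit, which has rotations, so it needs an adjustment to be full. The acyclic construction of Lemma~\ref{lem:build} avoids this. It also accepts loops, which is why (1)$\Rightarrow$(2) needs no general embedding theorem.

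\medskip
\noindent\textbf{3.}
The proof of Lemma~\ref{lem:find} applies equally to relational structures, finite or infinite, with the Gaifman graph as underlying graph: a related tuple that meets $X$ lies inside $X\cup C$. If $\Phi$ is defined on all non-empty ordinals and non-decreasing maps, one may also replace $m$ by an infinite cardinal $\kappa$ and $[2m-1]$ by the ordinal $\kappa+\kappa$. This gives $\Sub_p(K_{\kappa,\kappa})$, and hence $\Sub_{2p+1}(K_\kappa)$, with $p$ independent of $\kappa$. So any category of relational structures that embeds the category of all digraphs, infinite ones included, has these subdivisions in its Gaifman graphs. This recovers the necessary condition for universality in \cite[Theorem~1.1]{E} without partition calculus.

\end{document}
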